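\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{The Optimality of Equal Cost Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group that must pay for a shared service, and can exclude those who do not contribute, can split the cost equally among the largest set of agents willing to pay an equal share. The worst-case performance of this \emph{serial mechanism} is well understood. Its optimality under a prior has been established only for two or three agents, and for four agents with uniform values. I prove it for any number of agents. Suppose that values are independent and identically distributed with a monotone hazard rate, and that average cost is nonincreasing. Then the number of agents served and the total surplus are jointly stochastically larger under the serial mechanism than under any ascending auction that covers its cost. The hazard rate condition is necessary. For a pure public good and a log-concave density, the serial mechanism is also optimal for every inequality-averse welfare function. There are two applications. One is a Bayesian counterpart to the Moulin--Shenker theorem on group strategy-proof cost sharing. The other shows that equal load sharing maximizes the reliability of a fiber bundle.
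\end{abstract}

Many services are expensive to create and cheap to extend to another user. Examples include a database, a neighborhood swimming pool, and a rural broadband line. Their users often have to cover the cost themselves, and each user knows privately what the service is worth to her. The threat of exclusion makes it possible to collect contributions. It is also costly, since an agent who is excluded loses the service and leaves a larger bill for the others.

The best known procedure is the serial mechanism of Moulin (1994). Every agent is asked for an equal share of the cost. Those who refuse leave, the shares are recomputed, and the process continues until everyone who remains accepts. The procedure is fair, but fairness might come at a price. A designer could ask a few agents for large contributions in order to keep the others in at low prices. She could also adapt each request to the answers received so far. For some distributions of values such schemes do much better than equal shares, even though the agents are ex ante identical.

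This paper determines when equal shares cannot be improved upon. I allow the designer to use any ascending auction, with personalized, history-dependent and random prices, provided that it never runs a deficit. When values are i.i.d.\ with a monotone hazard rate, the serial mechanism maximizes the expectation of every increasing function of participation and surplus (Proposition \ref{prop:main}). One mechanism, which makes no use of the prior, therefore maximizes the probability of provision, the expected number of users and expected welfare. This holds for every number of agents and every cost function with nonincreasing average cost. For any other distribution there is a cost at which the dominance fails (Proposition \ref{prop:necessary}). For a pure public good and a log-concave density, the result extends to objectives that depend on how the surplus is distributed (Proposition \ref{prop:schur}).

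To see why the hazard rate matters, suppose that the auction is one dollar short of its cost. The dollar can be requested from an agent who has already promised a lot, or from one who has promised little. Under a monotone hazard rate the first agent is more likely to refuse. Her refusal also does more damage, because a larger promise is lost with her. Both effects favor raising the lowest price. The proof makes this comparison at every state of the auction by switching the roles of two agents. Each profile at which a higher price for one agent rescues the outcome is paired with a profile at which it spoils the outcome.

Most earlier support for equal shares is axiomatic or based on the worst case. Deb and Razzolini (1999) obtain the serial mechanism by imposing equal treatment. Moulin and Shenker (2001) show that, among budget balanced and group strategy-proof mechanisms for a submodular cost, the Shapley value minimizes the largest welfare loss. With symmetric costs the Shapley value prescribes equal shares. Dobzinski et al.\ (2018) and Mass\'o et al.\ (2015) study how far this worst-case conclusion extends to other strategy-proof mechanisms. Norman (2004) takes a Bayesian approach, but imposes incentive and participation constraints only at the interim stage.

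The closest work is Wang et al.\ (2021). They ask whether the serial mechanism maximizes expected participation and welfare for a pure public good, within the class of largest unanimous mechanisms characterized by Ohseto (2000). They prove that it does for two agents if the density is log-concave, and for three agents if the density is also nonincreasing. For welfare they assume in addition that the mean residual value is concave. They also cover four agents with uniform values, and otherwise give numerical bounds. Proposition \ref{prop:main} settles the question for all numbers of agents, with a weaker hypothesis, a larger class of mechanisms, and stochastic dominance in place of a comparison of means. In the related problem of procurement under an ex post budget, Jarman and Meisner (2017) study expected payoffs and find that optimal clocks move together when projects are symmetric.

The restriction to ascending auctions has content. I give an example showing that stochastic dominance does not extend to all strategy-proof mechanisms without deficits. Whether the serial mechanism maximizes \emph{expected} surplus in that wider class is a question that I do not resolve.

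Section \ref{sec:model} sets out the model, proves the main result and examines its assumptions. Section \ref{sec:extension} treats distributional objectives. Section \ref{sec:applications} contains the applications, and two limiting arguments are in the Appendix.

\section{The basic model}\label{sec:model}

The set of agents is $N=\{1,\dots,n\}$. Their values $v_i\geq 0$ are independent and identically distributed, and $G(x)=\P(v_i\geq x)$. Serving $k$ agents costs $C(k)\geq 0$, with $C(0)=0$. Throughout, the equal share $e_k=C(k)/k$ is nonincreasing in $k$. This covers every concave cost function. A \emph{pure public good} is the case in which $C(k)$ is the same positive number for all $k\geq1$. I write $T-i$ and $T+i$ for the removal and addition of an agent.

\vspace{3mm}
\noindent\textbf{Monotone hazard rate (MHR).} The function $\log G$, with values in $[-\infty,0]$, is concave on $[0,\infty)$.
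\vspace{3mm}

If there is a density $f$, this says that $f/G$ is nondecreasing. Every log-concave density satisfies MHR.

\subsection{Mechanisms and payoffs}

An \emph{ascending auction} starts with every agent active at a standing price $p_i=0$. In each round the auctioneer does one of two things.
\begin{itemize}
\item She offers one active agent a higher price. The agent accepts if and only if her value is at least this price, which then becomes her standing price. Otherwise she leaves for good and pays nothing.
\item She stops, and serves a possibly empty set $S$ of active agents at their standing prices. The set must satisfy $\sum_{i\in S}p_i\geq C(|S|)$.
\end{itemize}
The auctioneer's choices are measurable functions of past answers and of an independent random seed. If she never stops, nobody is served. These are clock auctions in the sense of Milgrom and Segal (2020), and they define strategy-proof mechanisms. Simultaneous offers are included, since they can be made one at a time.

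The surplus of a set $T$ is $W(T)=\sum_{i\in T}v_i-C(|T|)$. An auction that serves $S$ has participation $K=|S|$ and surplus $W=W(S)\geq0$. Revenue in excess of cost counts as surplus.

The \emph{serial mechanism} offers $e_{|A|}$ to each agent in the active set $A$, and repeats this until all active agents accept. It then serves them. Call a nonempty set $T$ \emph{self-financing} if $v_i\geq e_{|T|}$ for all $i\in T$. As long as all members of such a set are active, no offer exceeds $e_{|T|}$, so none of them ever leaves. The serial mechanism therefore serves the largest self-financing set $S^*$, or nobody if there is none. Write $K^*$ and $W^*$ for its participation and surplus. Every self-financing $T$ is contained in $S^*$, and so
\begin{equation}\label{eq:largest}
|T|\leq K^*,\qquad W(T)=\sum_{i\in T}(v_i-e_{|T|})\leq\sum_{i\in S^*}(v_i-e_{K^*})=W^*.
\end{equation}

\subsection{Optimal mechanisms}

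\begin{proposition}\label{prop:main}
Assume MHR. For every ascending auction and every function $\Phi$ that is nondecreasing in both arguments,
\[
\E\,\Phi(K,W)\leq\E\,\Phi(K^*,W^*).
\]
\end{proposition}

It is enough to compare the probabilities of meeting a target. A \emph{target} is a sequence $t_1\geq\dots\geq t_n$ in $[0,\infty]$, and an outcome \emph{meets} it if $K\geq1$ and $W\geq t_K$. For any $r$, the set of outcomes with $\Phi>r$ is either the set of all outcomes or an increasing union of a sequence of sets defined by targets. Integrating over $r$ then gives the comparison of expectations. Fix a target for the rest of this subsection.

I first treat the \emph{smooth case}, in which $G>0$ everywhere and there is a bounded continuous density $f$ on $\mathbb R$. The plan is to construct a bound on the probability of meeting the target that no offer can raise in expectation, as in the verification method of Dubins and Savage (1965).

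A \emph{state} $(A,p)$ consists of the active agents and their standing prices. For nonempty $T\subseteq A$, define
\[
\ell_T=\min\Big\{\ell\geq0:\ \sum_{i\in T}\max\{p_i,\ell\}\geq C(|T|)\Big\},\qquad q_i^T=\max\{p_i,\ell_T\}.
\]
The \emph{thresholds} $q_i^T$ are the prices at which $T$ would cover its cost if its lowest prices were raised first. They are continuous in $p$. Say that $T$ is \emph{viable} if $v_i\geq q_i^T$ for all $i\in T$, and \emph{successful} if it is viable and $W(T)\geq t_{|T|}$. Let $E(A,p)$ be the event that some nonempty subset of $A$ is successful, and let
\[
U(A,p)=\P\big(E(A,p)\ \big|\ v_i\geq p_i\text{ for all }i\in A\big).
\]

\begin{lemma}\label{lem:switch}
Assume MHR and the smooth case. Let $a\in A$, and let $p'$ be obtained from $p$ by raising the price of $a$. With $\rho=G(p'_a)/G(p_a)$,
\[
U(A,p)\geq\rho\,U(A,p')+(1-\rho)\,U(A-a,p).
\]
\end{lemma}

\begin{proof}
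Hold the other prices fixed and treat $s=p_a$ as a variable. Write $E_s$ for $E(A,p)$. Let $B$ be the event that $v_i\geq p_i$ for all $i\in A-a$, and put $\theta(s)=\P(E_s\cap B)$. If $v_a<s$ then no set containing $a$ is viable. Hence
\[
\theta(s)/\P(B)=U(A-a,p)+G(s)\big[U(A,p)-U(A-a,p)\big].
\]
The lemma therefore says that $\theta$ is nonincreasing. Since $\theta$ is continuous, it suffices to show that $\theta(s+\varepsilon)-\theta(s)\leq o(\varepsilon)$ as $\varepsilon\downarrow0$, at each $s$. Unless stated otherwise, thresholds and success refer to the price $s$.

Call $T$ \emph{tight} if $a\in T$, $\sum_{i\in T}p_i<C(|T|)$ and $\ell_T\leq s$. For a tight set, $\sum_{i\in T}q_i^T=C(|T|)$, and
\[
M_T=\{i\in T:\ p_i<\ell_T\}
\]
is nonempty and does not contain $a$. When $s$ rises by a small $\varepsilon$, the threshold of $a$ in a tight set rises by $\varepsilon$. The threshold of each member of $M_T$ falls by $\varepsilon/|M_T|$, and the other thresholds do not move. In a set that is not tight, no threshold falls.

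For tight $T$, let $D_T$ be the set of value profiles of $A\setminus T$ with two properties. First, $p_j\leq v_j<\ell_T$ for all $j\in A\setminus T$. Second, there is no tight $T'\supsetneq T$ such that $v_j\geq\ell_{T'}$ for all $j\in T'\setminus T$. For $d\in T$, let $X(T,d)$ be the set of value profiles of $A-d$ such that
\begin{enumerate}[(i)]
\item $v_i\geq q_i^T$ for all $i\in T-d$;
\item the profile of $A\setminus T$ lies in $D_T$;
\item $q_d^T+\sum_{i\in T-d}v_i-C(|T|)\geq t_{|T|}$;
\item no subset of $A-d$ is successful.
\end{enumerate}
At these profiles $T$ succeeds if $d$ just meets her threshold, and nothing succeeds without $d$.

\medskip
\textit{Claim 1. The gain from raising $s$ satisfies}
\[
\P\big(B\cap(E_{s+\varepsilon}\setminus E_s)\big)\leq\varepsilon\sum_{T\text{ tight}}\ \sum_{b\in M_T}\frac{f(\ell_T)}{|M_T|}\,\P\big(X(T,b)\big)+o(\varepsilon).
\]
Take a profile in the event on the left, and a set $T$ that is successful at $s+\varepsilon$. The surplus $W(T)$ does not depend on prices. So $T$ is tight, and some $b\in M_T$ has
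\begin{equation}\label{eq:strip}
v_b\in\big[\ell-\varepsilon/|M_T|,\ \ell\big),\qquad\text{where }\ell=\ell_T.
\end{equation}
After discarding an event of probability $O(\varepsilon^2)$, we may assume that no other value lies in $[\ell-\varepsilon,\ell)$. Then (i) holds with $d=b$. Condition (iii) holds because $q_b^T=\ell>v_b$, and (iv) holds because the profile is outside $E_s$. It remains to check (ii).

Suppose that some $j\in A\setminus T$ has $v_j\geq\ell$. Since $\max\{p_j,\ell\}\geq\ell=q_b^T$, we have $\ell_{T-b+j}\leq\ell$. Every member $i$ of $T-b+j$ has $v_i\geq\max\{p_i,\ell\}$, so this set is viable. It has the same size as $T$ and a larger surplus. It is therefore successful at $s$, a contradiction.

Suppose next that some tight $T'\supsetneq T$ has $v_j\geq\ell_{T'}$ for all $j\in T'\setminus T$. By the previous paragraph $\ell_{T'}<\ell$. For small $\varepsilon$ this gives $v_b>\ell_{T'}$, so $T'$ is viable. Both sets are tight, and thus
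\[
W(T')=\sum_{i\in T'}(v_i-q_i^{T'})\geq\sum_{i\in T}(v_i-q_i^{T'})\geq\sum_{i\in T}(v_i-q_i^T)=W(T)\geq t_{|T|}\geq t_{|T'|}.
\]
Then $T'$ is successful at $s$, again a contradiction. This proves (ii). The event (\ref{eq:strip}) is independent of $X(T,b)$ and has probability $\varepsilon f(\ell)/|M_T|+o(\varepsilon)$. Summing over $T$ and $b$ proves the claim.

\medskip
\textit{Claim 2. The loss from raising $s$ satisfies}
\[
\P\big(B\cap(E_s\setminus E_{s+\varepsilon})\big)\geq\varepsilon f(s)\sum_{T\text{ tight}}\P\big(X(T,a)\big)-o(\varepsilon).
\]
Let $v_a\in[s,s+\varepsilon)$, and let the other values lie in $X(T,a)$. Then $B$ holds and $T$ is successful at $s$. At $s+\varepsilon$ no set containing $a$ is viable, and by (iv) no other set is successful. So we need only show that the sets $X(T,a)$ are disjoint. On $X(T,a)$, conditions (i) and (ii) give
\[
T-a=\{i\in A-a:\ v_i\geq\ell_T\}.
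\]
If a profile lies in both $X(T,a)$ and $X(T',a)$, with $\ell_{T'}\leq\ell_T$, it follows that $T\subseteq T'$. Strict inclusion is ruled out by the second property of $D_T$.

\medskip
\textit{Claim 3. For tight $T$ and $b\in M_T$,}
\[
f(\ell_T)\,\P\big(X(T,b)\big)\leq f(s)\,\P\big(X(T,a)\big).
\]
Put $\ell=\ell_T$, so that $p_b<\ell\leq s$. We may assume $f(\ell)>0$. By MHR, $G$ is then strictly decreasing on $[\ell,\infty)$. For $x\geq s$ define $y=y(x)\geq\ell$ by
\[
G(y)/G(\ell)=G(x)/G(s).
\]
This map carries the distribution of a value conditional on being at least $s$ to its distribution conditional on being at least $\ell$. Since $G(\ell)\geq G(s)$, we have $G(y)\geq G(x)$. Log-concavity gives $G(\ell+x-s)/G(\ell)\geq G(x)/G(s)$. Hence
\begin{equation}\label{eq:between}
\ell+x-s\leq y\leq x.
\end{equation}

Fix the values $z$ of the agents in $A-a-b$. I show that if $(v_a=x,\,z)$ lies in $X(T,b)$, then $(v_b=y(x),\,z)$ lies in $X(T,a)$. Conditions (i) and (ii) are immediate. Condition (iii) follows from $s+y\geq\ell+x$. For (iv), suppose that $R\subseteq A-a$ is successful when $v_b=y$. If $b\notin R$, this contradicts (iv) for $X(T,b)$. If $b\in R$, consider $R-b+a$ with $v_a=x$. Agent $a$ has a higher standing price than $b$, so $\ell_{R-b+a}\leq\ell_R$. By (\ref{eq:between}), $x\geq y\geq\ell_R$, and also $x\geq s$. Thus $R-b+a$ is viable, and its surplus is at least that of $R$. It is a successful subset of $A-b$, which is the same contradiction.

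Integrating over $x$ and $z$ gives
\[
\P\big(X(T,b)\big)/G(s)\leq\P\big(X(T,a)\big)/G(\ell).
\]
The claim follows because $f(\ell)/G(\ell)\leq f(s)/G(s)$.

\medskip
The inner sum in Claim 1 has $|M_T|$ terms. By Claim 3 the gain is therefore at most the loss plus $o(\varepsilon)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Consider the smooth case. After any history the values of the active agents are independent, and each is distributed according to the prior conditional on being at least the standing price. Let $U_m$ be the value of $U$ at the state reached after $m$ rounds, holding the state fixed once the auction stops. Lemma \ref{lem:switch} gives $\E\,U_m\leq U(N,0)$.

If the auction stops and serves a nonempty set $S$, then $\ell_S=0$, so $S$ is viable. If the outcome meets the target, then $S$ is successful. The probability of stopping by round $m$ and meeting the target is thus at most $\E\,U_m$. Letting $m\to\infty$,
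\begin{equation}\label{eq:bound}
\P(\text{the auction meets the target})\leq\P\big(E(N,0)\big).
\end{equation}
Appendix \ref{app:smooth} extends (\ref{eq:bound}) to every distribution satisfying MHR.

At $p=0$ we have $\ell_T=e_{|T|}$, so the viable sets are the self-financing sets. By (\ref{eq:largest}) and the monotonicity of the target, the serial mechanism meets the target whenever $E(N,0)$ occurs.
\end{proof}

The serial mechanism does not depend on $G$. Proposition \ref{prop:main} therefore also holds when values are i.i.d.\ and satisfy MHR conditional on a common shock, even if the competing auction observes the shock.

Under a strict version of MHR, the serial outcome is the only one that maximizes expected participation.

\begin{corollary}\label{cor:unique}
Suppose that $\log G$ is strictly concave on $\{x\geq0: G(x)>0\}$. An ascending auction with $\E K=\E K^*$ almost surely serves $S^*$, and charges each of its members $e_{K^*}$.
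\end{corollary}

\begin{proof}
By Proposition \ref{prop:main}, $K$ and $K^*$ have the same distribution. Argue by downward induction on $k\geq1$, assuming that the two outcomes agree almost surely whenever $K>k$ or $K^*>k$. If $G(e_k)=0$, both $K=k$ and $K^*=k$ have probability zero. So let $G(e_k)>0$.

Fix $S$ with $|S|=k$. Let $D$ be the set of profiles $v_{-S}$ for which no $T\supsetneq S$ has $v_j\geq e_{|T|}$ for all $j\in T\setminus S$. Then $S^*=S$ exactly when $v_{-S}\in D$ and $v_i\geq e_k$ for all $i\in S$.

Members of a served set accept every offer. Given the seed and $v_{-S}$, the set of $v_S$ at which the auction serves $S$ is therefore either empty or an orthant $\{v_S\geq p_S\}$ with $\sum_{i\in S}p_i\geq ke_k$. If $v_{-S}\notin D$ and this orthant has positive probability, then $K^*>k$ on a part of it with positive probability. The induction hypothesis rules this out almost surely. If $v_{-S}\in D$, the orthant has probability $\prod_{i\in S}G(p_i)\leq G(e_k)^k$, with equality only if every $p_i$ equals $e_k$. Summing over $S$, the equality $\P(K=k)=\P(K^*=k)$ forces the outcomes to agree almost surely whenever $K=k$ or $K^*=k$.
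\end{proof}

\subsection{The role of the assumptions}

MHR is the exact condition for Proposition \ref{prop:main}.

\begin{proposition}\label{prop:necessary}
Let $n\geq2$ and suppose that MHR fails. Then there are a pure public good and an exactly budget balanced ascending auction with $\P(K=n)>\P(K^*=n)$.
\end{proposition}

\begin{proof}
A monotone midpoint-concave function is concave. Hence there are $0\leq x<y$ such that $G(x)G(y)>G(m)^2$, where $m=(x+y)/2$. In particular $G(m)\geq G(y)>0$. Let the cost be $nm$, and put $r=(x,y,m,\dots,m)$. When $A$ is the active set, ask each $i\in A$ for
\[
r_i+\frac{1}{|A|}\sum_{j\notin A}r_j,
\]
and stop when all accept. These shares sum to the cost and rise as agents leave. Everyone is served with probability $G(x)G(y)G(m)^{n-2}>G(m)^n=\P(K^*=n)$.
\end{proof}

The next example shows that ascending auctions cannot be replaced by arbitrary strategy-proof mechanisms without deficits. Take three agents, indexed modulo 3, with values uniform on $[0,2]$, and a pure public good of cost 1. Agent $i$ faces the price 0 if $v_{i+1}\geq1>v_{i+2}$, and the price 1 otherwise. She is served if her value is at least her price.\footnote{The cyclic pattern is the familiar example of a partition of the cube into subcubes that no decision tree generates.} No agent's price depends on her own report, so the mechanism is strategy-proof. If $i$ is served for free then $i+1$ pays 1, so there is no deficit.

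This mechanism serves at least two agents unless all three values are below 1. Hence $\P(K\leq1)=1/8=108/864$. The serial mechanism serves at most one agent when the second highest value is below $1/2$ and the lowest is below $1/3$. The first condition has probability $10/64$. It holds with all values at least $1/3$ with probability $(1/12)^3+3(1/12)^2(3/4)=28/1728$. Therefore
\[
\P(K^*\leq1)=\frac{10}{64}-\frac{28}{1728}=\frac{121}{864}>\frac{108}{864}.
\]

\section{Extension: preferences over the distribution of surplus}\label{sec:extension}

A designer may care about who receives the surplus. Equal payments need not produce equal utilities, and at a given profile an unequal split can be the more egalitarian one. This section shows that the serial mechanism is still best ex ante. I consider a pure public good, with cost normalized to 1, and strengthen MHR to log-concavity of the density.

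Let $u_i=v_i-p_i$ if $i$ is served, and $u_i=0$ otherwise. Let $u^*$ be the utility vector under the serial mechanism.

\vspace{3mm}
\noindent\textbf{Inequality aversion.} The objective $\Psi(K,u)$ is nondecreasing in $K$ and in each $u_i$. It is continuous and symmetric in $u$. It does not fall when two utilities are moved closer together with their sum held fixed.
\vspace{3mm}

Examples are the smallest utility, the Nash product, and $\sum_i\phi(u_i)$ for any continuous, increasing and concave $\phi$.

\begin{proposition}\label{prop:schur}
Consider a pure public good, and suppose that values have a log-concave density $f$. For every ascending auction and every inequality-averse objective,
\[
\E\,\Psi(K,u)\leq\E\,\Psi(K^*,u^*).
\]
\end{proposition}

The smallest value of $\Psi$ is $\Psi(0,0)$. By truncation from above and monotone convergence, we may assume that $\Psi$ is bounded. I first solve a version of the problem in which prices are multiples of $\delta>0$, and the cost $R$ is a positive multiple of $\delta$. The \emph{leveling auction} offers an increase of $\delta$ to an active agent with the lowest price. It continues until the prices of the active agents sum to $R$, when it serves them all, or until nobody is left. By symmetry, its expected payoff does not depend on how ties are broken.

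\begin{lemma}\label{lem:grid}
If $f$ is log-concave and $\Psi$ is bounded and inequality-averse, the leveling auction is optimal in the grid problem.
\end{lemma}

\begin{proof}
Any offer can be split into steps of size $\delta$. Once the prices of the active agents sum to $R$, it is best at every profile to serve them all, since any later outcome serves a subset at weakly higher prices. Stopping sooner serves nobody. So we may restrict attention to auctions that make steps of size $\delta$ until the sum is $R$ or nobody is left. Their length is bounded.

Use backward induction over states with $G(p_i)>0$ for all active $i$. Take a nonterminal state $(A,p)$, and suppose that leveling is optimal at all later states. Let $b$ have the lowest price $\ell$, and let $a$ have a price $s>\ell$. We must show that a step for $a$, followed by leveling, is no better than a step for $b$, followed by leveling.

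\medskip
\textit{Case 1: $\sum_{i\in A}p_i\leq R-2\delta$.} Neither step ends the auction. After the step for $a$, leveling may continue with a step for $b$, whatever $a$ answers. Making these two steps in the opposite order leads to the same state. By the induction hypothesis, leveling is at least as good as that continuation after the step for $b$.

\medskip
\textit{Case 2: $\sum_{i\in A}p_i=R-\delta$.} Fix the values of the other agents, and break ties so that $a$ and $b$ precede them. Let $x=v_a-s$ and $y=v_b-\ell$ be the residual values. Define three payoffs.
\begin{itemize}
\item $\sigma(x',y')$ is the payoff when $A$ is served, $a$ and $b$ obtain utilities $x'$ and $y'$, and the others pay their current prices. It is symmetric.
\item $\pi_b(r)$ is the payoff from leveling, started from $A-a$, when $b$ has residual value $r$.
\item $\pi_a(r)$ is the payoff from leveling, started from $A-b$, when $a$ has residual value $r$.
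\end{itemize}
A step for $a$ yields $\sigma(x-\delta,y)$ if $x\geq\delta$, and $\pi_b(y)$ otherwise. A step for $b$ yields $\sigma(x,y-\delta)$ if $y\geq\delta$, and $\pi_a(x)$ otherwise. Let $\Delta(x,y)$ be the second payoff minus the first.

I claim that
\begin{equation}\label{eq:pi}
\pi_a(r)\geq\pi_b(r)\quad\text{for all }r\geq0.
\end{equation}
View leveling as a sweep through the levels $j=\delta,2\delta,\dots$. At each level it visits the agents in a fixed order, and offers $j$ to those active agents whose price is lower. Run the two sweeps side by side. The other agents behave identically in both. After her turn at level $j$, agent $b$ has faced a total increase of $(j-\ell)^+$, and her price is $\max\{\ell,j\}$ if she is active. Agent $a$ has faced the weakly smaller increase $(j-s)^+$, and her price $\max\{s,j\}$ is weakly higher. So $a$ is active whenever $b$ is, and the run containing $a$ has at least as much revenue at every point. If the run containing $b$ reaches $R$, the other does so no later. Identifying $a$ with $b$, it serves a superset of the agents and gives each at least as much utility. If the run containing $b$ never reaches $R$, its payoff is minimal. This proves (\ref{eq:pi}).

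Next, for $x<y$,
\begin{equation}\label{eq:pair}
\Delta(x,y)\geq0\qquad\text{and}\qquad\Delta(x,y)+\Delta(y,x)\geq0.
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $\delta\leq x<y$, then $\Delta(x,y)=\sigma(x,y-\delta)-\sigma(x-\delta,y)\geq0$ by inequality aversion. The sum in (\ref{eq:pair}) is zero by symmetry.
\item If $x<\delta\leq y$, then $\Delta(x,y)=\sigma(x,y-\delta)-\pi_b(y)$. Leveling from $A-a$ begins with a step for $b$, so this is nonnegative by monotonicity. The sum equals $\pi_a(y)-\pi_b(y)$, which is nonnegative by (\ref{eq:pi}).
\item If $x<y<\delta$, then $\pi_b(x)=\pi_b(y)$, because $b$ leaves at the first step. By (\ref{eq:pi}), both $\Delta(x,y)=\pi_a(x)-\pi_b(y)$ and $\Delta(y,x)=\pi_a(y)-\pi_b(x)$ are nonnegative.
\end{itemize}

The joint density of the residuals is proportional to $g(x,y)=f(s+x)f(\ell+y)$. Since $s>\ell$, log-concavity gives $g(x,y)\geq g(y,x)$ for $x<y$. Pairing each point with its mirror image and using (\ref{eq:pair}),\footnote{This last step is the bivariate characterization of the likelihood ratio order; see Shanthikumar and Yao (1991).}
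\[
\iint_{x,y\geq0}\Delta\,g\;dx\,dy\ \geq\ \iint_{0\leq x<y}\big[\Delta(x,y)+\Delta(y,x)\big]\,g(y,x)\;dx\,dy\ \geq\ 0.\qedhere
\]
\end{proof}

Proposition \ref{prop:schur} follows by letting $\delta\to0$. The details are in Appendix \ref{app:grid}.

\section{Applications}\label{sec:applications}

\subsection{Group strategy-proof cost sharing}

A \emph{cross-monotonic method} assigns shares $\xi_i(S)\geq0$ to the members of each set $S$. The shares sum to $C(|S|)$, and $\xi_i(S)\geq\xi_i(T)$ whenever $i\in S\subseteq T$. The associated \emph{Moulin mechanism} offers these shares to the active agents, removes those who refuse, and repeats. Cross-monotonicity makes it an ascending auction. For a pure public good, Moulin mechanisms are the largest unanimous mechanisms studied by Ohseto (2000) and Wang et al.\ (2021).

Call a deterministic direct mechanism \emph{admissible} if it has the following properties. Payments are nonnegative and sum exactly to the cost. Truthful agents have nonnegative utility. An agent is served if her report is high enough, given the other reports. Finally, no coalition can misreport so that all its members weakly gain and one strictly gains. I use the following theorem of Moulin (1999), also stated in Moulin and Shenker (2001): if the cost is a nondecreasing submodular function of the set served, then every admissible mechanism gives the same utilities, at every profile, as some Moulin mechanism.

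\begin{corollary}\label{cor:gsp}
Let $C$ be nondecreasing and concave, and let the distribution of values be atomless and satisfy MHR. Then the serial mechanism maximizes $\E\,\Phi(K,W)$ among admissible mechanisms, for every $n$ and every nondecreasing $\Phi$. For a pure public good and a log-concave density, it also maximizes every inequality-averse objective in expectation.
\end{corollary}

\begin{proof}
The function $S\mapsto C(|S|)$ is nondecreasing and submodular, so an admissible mechanism has the same utilities as some Moulin mechanism. Budget balance gives $W=\sum_iu_i$ in both. By strategy-proofness, the price paid by a served agent does not depend on her own value. As there are no atoms, $K$ almost surely equals the number of agents with positive utility in both. Now apply Propositions \ref{prop:main} and \ref{prop:schur}.
\end{proof}

Moulin and Shenker (2001) select the Shapley value by its worst-case loss. Corollary \ref{cor:gsp} shows that, with symmetric agents and MHR, this protection against the worst case costs nothing on average. Taking $\Phi=K$ and $\Phi=W$ answers the question of Wang et al.\ (2021). It covers all the log-concave families that they consider, including truncated normal and logistic distributions with an interior mode. Those distributions fall outside their sufficient conditions even with three agents.

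\subsection{Load sharing in fiber bundles}

A bundle consists of $n$ fibers with i.i.d.\ strengths $v_i$, and carries a total load $L>0$. A \emph{load-sharing rule} assigns fractions $\lambda_i(S)\geq0$, summing to one, to the members of each nonempty set $S$ of intact fibers. In each round, every intact fiber with $v_i<L\lambda_i(S)$ breaks, and the load is redistributed. The process ends when no fiber is overloaded or none is left. Let $K_\lambda(L)$ be the number of survivors.

Daniels (1945) studied equal load sharing, $\lambda_i(S)=1/|S|$. Under local load sharing, the load of a broken fiber passes to its neighbors (Harlow and Phoenix, 1978). Pradhan et al.\ (2010) survey these models, and Kjellstadli et al.\ (2019) examine whether local sharing can make a bundle more stable. Biswas and Sen (2015) show that equal sharing can be beaten by rules that use information about individual strengths. The next result compares it with all rules that have no such information. Write $v_{(1)}\geq\dots\geq v_{(n)}$ for the ordered strengths.

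\begin{corollary}\label{cor:fiber}
If strengths satisfy MHR, then for every rule $\lambda$, every load $L$ and every $1\leq k\leq n$,
\[
\P\big(K_\lambda(L)\geq k\big)\leq\P\Big(\max_{k\leq j\leq n}j\,v_{(j)}\geq L\Big).
\]
Equal load sharing attains the bound. For $n\geq2$, the inequality holds for all $\lambda$, $L$ and $k$ only if strengths satisfy MHR.
\end{corollary}

\begin{proof}
Define the standing price of a fiber to be the largest load that it has carried so far. A higher load is an offer, which the fiber accepts by surviving. At the end, the standing prices of the survivors, if there are any, sum to at least $L$. The process is thus an ascending auction for a pure public good of cost $L$. Equal load sharing is the serial mechanism, and $K^*\geq k$ exactly when $j\,v_{(j)}\geq L$ for some $j\geq k$. Proposition \ref{prop:main} gives the inequality. The auction in the proof of Proposition \ref{prop:necessary} is a load-sharing rule, which gives the converse.
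\end{proof}

The case $k=1$ says that Daniels' bundle is the most likely to support any given load. This holds for every bundle size and every geometry. It includes uniform strengths, and Weibull strengths with shape parameter at least one.

\newpage
\section*{Appendix}
\appendix

\section{Removing smoothness}\label{app:smooth}

Let $G$ satisfy MHR. Since $G=1$ on $(-\infty,0]$ and $G$ is nonincreasing, it is log-concave on $\mathbb R$. Let $\zeta_1,\dots,\zeta_n$ be independent of each other and of everything else, with density $ze^{-z}$ on $[0,\infty)$. For $\eta>0$ put $v_i^\eta=v_i+\eta\zeta_i$. This variable has a bounded continuous density, and its survival function
\[
G^\eta(x)=\int_0^\infty G(x-\eta z)\,ze^{-z}\,dz
\]
is positive. Integrating a log-concave function over some of its variables preserves log-concavity (Pr\'ekopa, 1973), so $G^\eta$ is log-concave. Hence (\ref{eq:bound}) holds when the auction is run on $v^\eta$.

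Fix a seed and a profile $v$ at which the auction meets the target. Only finitely many offers are made, and each refusal is a strict inequality $v_i<p$. For small $\eta$ the answers at $v^\eta$ are the same, so the same set is served and the target is still met. Also, $E(N,0)$ is a closed set of profiles. Applying Fatou's lemma on each side,
\begin{align*}
\P(\text{target met at }v)&\leq\liminf_{\eta\downarrow0}\P(\text{target met at }v^\eta)\\
&\leq\limsup_{\eta\downarrow0}\P\big(v^\eta\in E(N,0)\big)\leq\P\big(v\in E(N,0)\big).
\end{align*}

\section{Proof of Proposition \ref{prop:schur}}\label{app:grid}

Take $\delta=1/M$ for an integer $M>n$, and let $R=1-n\delta$. Given an ascending auction, follow the same decision tree with every price rounded down to a multiple of $\delta$. An offer that does not raise the rounded price is treated as accepted. The rounded auction collects at least $R$ whenever it serves anyone, so it is feasible in the grid problem.

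At any seed and profile at which the original auction stops, the rounded auction receives the same answers for all small $\delta$. It then serves the same set at weakly lower prices. Where the original auction does not stop, its payoff is minimal. By Fatou's lemma and Lemma \ref{lem:grid},
\[
\E\,\Psi(K,u)\leq\liminf_{\delta\to0}\E\,\Psi(K^\delta,u^\delta),
\]
where $(K^\delta,u^\delta)$ is the outcome of the leveling auction.

Almost surely no value equals any of $1,1/2,\dots,1/n$. Fix such a profile. Under leveling from zero prices, the prices of active agents differ by at most $\delta$. While $k$ agents are active, no offer exceeds $R/k+\delta$. So for small $\delta$ no member of $S^*$ ever leaves. If the auction ends by serving $k\geq1$ agents, each pays at least $R/k-\delta$. So for small $\delta$ the served set is empty or self-financing. It therefore equals $S^*$, and if $S^*$ is nonempty the prices tend to $1/K^*$. Thus $(K^\delta,u^\delta)\to(K^*,u^*)$ almost surely. Since $\Psi$ is bounded and continuous, the right side above equals $\E\,\Psi(K^*,u^*)$. \qed

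\newpage
\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Biswas, S. and P. Sen (2015). Maximizing the strength of fiber bundles under uniform loading. \emph{Physical Review Letters} 115, 155501.

Daniels, H. E. (1945). The statistical theory of the strength of bundles of threads. I. \emph{Proceedings of the Royal Society A} 183, 405--435.

Deb, R. and L. Razzolini (1999). Voluntary cost sharing for an excludable public project. \emph{Mathematical Social Sciences} 37, 123--138.

Dobzinski, S., A. Mehta, T. Roughgarden and M. Sundararajan (2018). Is Shapley cost sharing optimal? \emph{Games and Economic Behavior} 108, 130--138.

Dubins, L. E. and L. J. Savage (1965). \emph{How to Gamble If You Must}. McGraw-Hill.

Harlow, D. G. and S. L. Phoenix (1978). The chain-of-bundles probability model for the strength of fibrous materials I. \emph{Journal of Composite Materials} 12, 195--214.

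Jarman, F. and V. Meisner (2017). Ex-post optimal knapsack procurement. \emph{Journal of Economic Theory} 171, 35--63.

Kjellstadli, J. T., E. Bering, M. Hendrick, S. Pradhan and A. Hansen (2019). Can local stress enhancement induce stability in fracture processes? Part I: Apparent stability. \emph{Frontiers in Physics} 7. arXiv:1802.02506.

Mass\'o, J., A. Nicol\`o, A. Sen, T. Sharma and L. \"Ulk\"u (2015). On cost sharing in the provision of a binary and excludable public good. \emph{Journal of Economic Theory} 155, 30--49.

Milgrom, P. and I. Segal (2020). Clock auctions and radio spectrum reallocation. \emph{Journal of Political Economy} 128, 1--31.

Moulin, H. (1994). Serial cost-sharing of excludable public goods. \emph{Review of Economic Studies} 61, 305--325.

Moulin, H. (1999). Incremental cost sharing: characterization by coalition strategy-proofness. \emph{Social Choice and Welfare} 16, 279--320.

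Moulin, H. and S. Shenker (2001). Strategyproof sharing of submodular costs: budget balance versus efficiency. \emph{Economic Theory} 18, 511--533.

Norman, P. (2004). Efficient mechanisms for public goods with use exclusions. \emph{Review of Economic Studies} 71, 1163--1188.

Ohseto, S. (2000). Characterizations of strategy-proof mechanisms for excludable versus nonexcludable public projects. \emph{Games and Economic Behavior} 32, 51--66.

Pradhan, S., A. Hansen and B. K. Chakrabarti (2010). Failure processes in elastic fiber bundles. \emph{Reviews of Modern Physics} 82, 499--555.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34, 335--343.

Shanthikumar, J. G. and D. D. Yao (1991). Bivariate characterization of some stochastic order relations. \emph{Advances in Applied Probability} 23, 642--659.

Wang, G., R. Guo, Y. Sakurai, A. Babar and M. Guo (2021). Mechanism design for public projects via neural networks. \emph{Proceedings of AAMAS 2021}. arXiv:2002.11382.

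\endgroup

\end{document}
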